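\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cmll,proof,hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pl}{\mathbb{PL}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\lol}{\multimap}
\newcommand{\lollol}{\multimapboth}
\newcommand{\ot}{\oplus}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\rn}[1]{\textup{(\textsc{#1})}}
\newcommand{\irule}[3]{\infer[\rn{#1}]{#3}{#2}}
\newcommand{\drule}[3]{\infer=[\rn{#1}]{#3}{#2}}

\begin{document}
\title{A Short Completeness Proof for\\ Polynomial Lawvere Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Completeness Proof for Polynomial Lawvere Logic}
\institute{}
\maketitle

\begin{abstract}
We give a short algebraic proof of the theorem of Bacci, Mardare, Panangaden
and Plotkin that Polynomial Lawvere logic ($\pl$) is complete for finite sets
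of hypotheses. An unprovable judgement fails in the quotient of the Lindenbaum
semiring by a maximal ideal. This quotient consists of $\infty$ and
non-negative elements of an ordered field, and the Artin--Lang theorem turns
the failure into a countermodel over $[0,\infty]$. The proof needs no normal
forms, no proof-by-cases lemma and no Positivstellensatz.

The argument uses only nineteen of the twenty-five original rules. Five of the
others are therefore derivable; the sixth is unsound and can be dropped.
\end{abstract}

\section{Introduction}

Lawvere's account of metric spaces as enriched categories~\cite{Lawvere73}
treats distances as truth values: $0$ is truth, $\infty$ is falsity, and sum is
a conjunction. Bacci, Mardare, Panangaden and Plotkin have built a family of
propositional logics for quantitative reasoning on this idea. Their first
logics~\cite{BMPP23} express affine inequalities over $[0,\infty]$.
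\emph{Polynomial Lawvere logic}~\cite{BMPP24} has a connective for
multiplication as well, and so reaches polynomial inequalities.

The main theorem of~\cite{BMPP24} says that every semantic consequence of a
finite set of judgements is provable from it. The proof there has two layers.
First, a nondeterministic reduction in five stages brings judgements into
polynomial form; it is justified by a theory of canonical forms and by a
proof-by-cases lemma taken from~\cite{BMPP23}. Then certificates from the
Krivine--Stengle Positivstellensatz~\cite{Stengle74} are translated into
derivations, in three cases according to an exponent in the certificate.

In this paper we construct a countermodel instead of a derivation, and both
layers disappear. In the Lindenbaum semiring, the ideal generated by $a$
consists of the elements below $a\cdot\infty$. Modulo a maximal ideal,
therefore, $a\cdot\infty=\infty$ for all $a\neq0$. This rules out zero
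divisors and lets us apply the rules for finite formulas to every element
other than $\infty$. A short calculation then shows that the order is total.

Our \emph{main contributions} are:
\begin{enumerate}
\item We prove finite completeness (Theorem~\ref{thm:finite}) directly from
the rules, using no lemma of~\cite{BMPP23,BMPP24}. All formal deduction is
confined to Lemma~\ref{lem:lindenbaum}.
\item On the way we obtain completeness for \emph{arbitrary} sets of
hypotheses, with respect to models over ordered extensions of $\reals$
(Theorem~\ref{thm:fields}).
\item We show that six of the original rules, including the totality axiom,
are not needed. One of the six is unsound as printed (Remark~\ref{rem:d4}), so
it matters that the proof avoids it.
\end{enumerate}
From real algebra we use only the Artin--Lang theorem, which is itself an
ingredient of the standard proof of the
Positivstellensatz~\cite[Chapter~4]{BCR}. So that nothing is concealed in this
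citation, Appendix~\ref{app} includes a proof.

\textbf{Related Work.}
The closest work is~\cite{BMPP24} and its successor on Rational Lawvere
logic~\cite{BMPP26}, whose completeness proof also rests on the
Positivstellensatz. We do not treat that richer logic. Proving completeness
through totally ordered quotients goes back to Chang~\cite{Chang59}. For
{\L}ukasiewicz logics with product, the passage to ordered domains and real
closed fields is due to Esteva, Godo and Montagna~\cite{EGM01} and
Montagna~\cite{Montagna05}; see also Hor\v{c}\'ik and Cintula~\cite{HC04}. We
borrow this overall plan. What is specific to $\pl$ is the treatment of
$\infty$ and of the rules with finiteness premises, in
Lemmas~\ref{lem:two}--\ref{lem:field}. Multiplying by $\infty$ to obtain a
two-valued formula is an idea of~\cite{BMPP24}; it plays the role of Baaz's
projection~\cite{Baaz96}. Our totality calculation is a relative of the fact
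that a lattice-ordered ring with positive unit is an $f$-ring if its positive
elements act as lattice homomorphisms~\cite{BP56}.

\textbf{Synopsis.}
Section~\ref{sec:prelim} fixes the algebraic notation.
Sections~\ref{sec:pl} and~\ref{sec:rules} recall the logic and its rules.
Section~\ref{sec:algebra} studies the Lindenbaum semiring and its quotients,
Section~\ref{sec:completeness} deduces completeness, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries and Notation}\label{sec:prelim}

By a \emph{monus semiring} we mean a commutative semiring $(A,+,\cdot,0,1)$
with a partial order and a binary operation $\monus$, such that $+$ and
$\cdot$ are monotone, $0$ is least, there is a greatest element $\infty$, and
\begin{gather}
 a\monus b\leq c \iff a\leq b+c\,, \tag{R}\label{R}\\
 a+(b\monus a)=b+(a\monus b)\,. \tag{D}\label{D}
\end{gather}
These are the usual laws of truncated subtraction~\cite{Amer84}. We write
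$\lnot a$ for $\infty\monus a$.

Law~\eqref{R} gives $a\leq b+(a\monus b)$, and hence that $\monus$ is monotone
in its first argument and antitone in its second. This deduction is also valid
for preorders. We use the following immediate facts without comment:
\begin{gather*}
 a\monus b\leq a=a\monus0\,,\qquad a\monus b=0\iff a\leq b\,,\\
 a+\lnot a=\infty\,,\qquad a\leq a\infty=a\infty+a\infty\,.
\end{gather*}
\emph{Homomorphisms} preserve $0,1,\infty,+,\cdot,\monus$, and so are monotone.

We call $u\in A$ \emph{finite} if $(\lnot u)\infty=\infty$, and \emph{tame} if
\[
 (u+a)\monus u=a \quad\text{and}\quad u(a\monus b)=ua\monus ub
 \qquad\text{for all } a,b\in A\,.
\]
By the first equation, tame elements can be cancelled from sums.

For an ordered field $K$, the set $K_\infty=K_{\geq0}\cup\{\infty\}$ is a monus
semiring. Here $a\monus b=\max\{a-b,0\}$ and $\infty\monus b=\infty$ for
$a,b\neq\infty$, while $a+\infty=\infty$ and $a\monus\infty=0$ for all $a$.
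Finally, $0\cdot\infty=0$ and $a\cdot\infty=\infty$ for $a\neq0$. The case
$\reals_\infty=[0,\infty]$ is the semiring of~\cite{BMPP24}.

\begin{theorem}[Artin--Lang~\cite{Artin27,Lang53}]\label{thm:AL}
Let $K\supseteq\reals$ be an ordered field and $E\subseteq K$ a finite set.
There is an $\reals$-algebra homomorphism $h\colon\reals[E]\to\reals$ such
that, for each $e\in E$, $h(e)$ has the same sign ($-$, $0$ or $+$) as $e$.
\end{theorem}

\section{Polynomial Lawvere Logic}\label{sec:pl}

We recall the definitions of~\cite{BMPP24}, allowing more general truth values.

\textbf{Syntax.}
Formulas are built from variables $x\in\X$ and constants $r\in[0,\infty)$:
\[
 \phi,\psi ::= \bot\mid x\mid r\mid\phi\ot\psi\mid\phi\lol\psi\mid\phi\psi\,.
\]
The rules mention the following abbreviations.
\begin{align*}
 \lnot\phi&:=\phi\lol\bot &
 \phi\land\psi&:=\phi\ot(\phi\lol\psi)\\
 (\phi\geq\psi)&:=(\phi\lol\psi)\bot &
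 \phi\lor\psi&:=((\psi\lol\phi)\lol\phi)\land((\phi\lol\psi)\lol\psi)\\
 (\phi>\psi)&:=\lnot((\psi\lol\phi)\bot) &
 \phi\lollol\psi&:=(\phi\lol\psi)\land(\psi\lol\phi)
\end{align*}
A chain of comparisons stands for their conjunction, $\phi<\psi$ means
$\psi>\phi$, and $|\phi|$ is $\bot>\phi$, that is, $\lnot((\lnot\phi)\bot)$.
Multiplication binds most tightly, and $\lol$, $\lollol$ least.

\textbf{Semantics.}
Let $K\supseteq\reals$ be an ordered field. A \emph{$K$-model} is a map
$\M\colon\X\to K_\infty$, extended to formulas by $\M(\bot)=\infty$, $\M(r)=r$
and
\begin{gather*}
 \M(\phi\ot\psi)=\M(\phi)+\M(\psi)\,,\qquad
 \M(\phi\psi)=\M(\phi)\M(\psi)\,,\\
 \M(\phi\lol\psi)=\M(\psi)\monus\M(\phi)\,.
\end{gather*}
The models of~\cite{BMPP24} are the $\reals$-models. The connectives $\land$
and $\lor$ denote maximum and minimum. A comparison has value $0$ when it holds
and $\infty$ when it fails.

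\textbf{Judgements.}
A \emph{judgement} $\phi_1,\dots,\phi_n\vdash\psi$, with $n\geq0$, is
\emph{satisfied} by $\M$ if $\sum_i\M(\phi_i)\geq\M(\psi)$. For a set $S$ of
judgements, $S\models\gamma$ means that every $\reals$-model satisfying all of
$S$ satisfies $\gamma$.

\section{Deduction System for $\pl$}\label{sec:rules}

A judgement is \emph{provable from} $S$ if it can be obtained from members of
$S$ by finitely many applications of the rules in Table~\ref{tab:rules}. These
are the rules of~\cite[Table~2]{BMPP24}, except that we omit \rn{top},
\rn{wem}, \rn{tot}, \rn{nullify}, \rn{decomp} and \rn{d4}. Completeness for our
table thus implies completeness for the original one.

\begin{table}[tb]
\small
\begin{gather*}
 \irule{id}{}{\phi\vdash\phi}\qquad
 \irule{bot}{}{\bot\vdash\phi}\qquad
 \irule{0-1}{}{\vdash0\land(0<1<\bot)}
 \\[1ex]
 \irule{cut}{\Gamma\vdash\phi\quad\Delta,\phi\vdash\psi}{\Gamma,\Delta\vdash\psi}\quad
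 \irule{perm}{\Gamma,\phi,\psi,\Delta\vdash\theta}{\Gamma,\psi,\phi,\Delta\vdash\theta}\quad
 \irule{weak}{\Gamma\vdash\phi}{\Gamma,\psi\vdash\phi}
 \\[1ex]
 \drule{$\ot_1$}{\Gamma,\phi,\psi\vdash\theta}{\Gamma,\phi\ot\psi\vdash\theta}\qquad
 \irule{$\lol_1$}{\Gamma,\phi\lol\theta\vdash\psi\qquad\vdash\theta\geq\phi}{\Gamma,\theta\vdash\phi\ot\psi}
 \\[1ex]
 \drule{$\ot_2$}{\Gamma,\phi\ot\psi\vdash\theta}{\Gamma,\phi\vdash\psi\lol\theta}\qquad
 \irule{$\lol_2$}{\Gamma,\theta\vdash\phi\ot\psi\qquad\vdash|\phi\lor\theta|}{\Gamma,\phi\lol\theta\vdash\psi}
 \\[1ex]
 \irule{unit}{}{\vdash1\phi\lollol\phi}\qquad
 \irule{zero}{}{\vdash0\phi\lollol0}\qquad
 \irule{comm}{}{\vdash\phi\psi\lollol\psi\phi}
 \\[1ex]
 \irule{a1}{}{\vdash(\phi\psi)\theta\lollol\phi(\psi\theta)}\qquad
 \irule{a2}{}{\vdash(r\cdot s)\phi\lollol r(s\phi)}
 \\[1ex]
 \irule{d1}{}{\vdash\theta(\phi\ot\psi)\lollol\theta\phi\ot\theta\psi}\qquad
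 \irule{d3}{}{\vdash(r+s)\phi\lollol r\phi\ot s\phi}
 \\[1ex]
 \irule{comp}{\phi\vdash\psi}{\theta\phi\vdash\theta\psi}\qquad
 \irule{d2}{\psi>\phi>0\vdash|\theta|}{\vdash\theta(\phi\lol\psi)\lollol(\theta\phi\lol\theta\psi)}
\end{gather*}
\caption{The rules used in this paper. Here $\Gamma,\Delta$ are lists of
formulas and $r,s\in[0,\infty)$. A double line may be read in either direction.}
\label{tab:rules}
\end{table}

\begin{proposition}[Soundness]\label{prop:sound}
If $\gamma$ is provable from $S$, then $S\models\gamma$.
\end{proposition}
\begin{proof}
Only three rules need comment. Identify formulas with their values and lists
with their sums. For \rn{$\lol_1$}, $\theta\geq\phi$ gives
$\theta=\phi+(\theta\monus\phi)$. For \rn{$\lol_2$}, if $\phi<\infty$, cancel it
from $\Gamma+\phi+(\theta\monus\phi)\geq\phi+\psi$; otherwise $\theta<\infty$,
which forces $\Gamma=\infty$. The premise of \rn{d2} says that $\theta<\infty$,
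$\psi\leq\phi$ or $\phi=0$, and the conclusion holds in each case.
\qed\end{proof}

\begin{remark}\label{rem:d4}
The omitted axiom \rn{d4} reads
$\vdash(r\monus s)\phi\lollol(s\phi\lol r\phi)$. For $r=2$, $s=1$ and
$\phi=\bot$ it equates $\infty$ with $\infty\monus\infty=0$, so as printed it
makes the system inconsistent. Our results hold whether it is deleted or
restricted.
\end{remark}

\section{Lindenbaum Semirings \& Their Quotients}\label{sec:algebra}

Fix any set $S$ of judgements; in this section ``provable'' means provable
from~$S$. By \rn{id} and \rn{cut}, provability of $\phi\vdash\psi$ is a
preorder on formulas. Let $A_S$ be the set of its equivalence classes, with
$[\phi]\geq[\psi]$ iff $\phi\vdash\psi$ is provable. Put $0=[0]$, $1=[1]$,
$\infty=[\bot]$ and
\[
 [\phi]+[\psi]=[\phi\ot\psi]\,,\qquad [\phi][\psi]=[\phi\psi]\,,\qquad
 [\psi]\monus[\phi]=[\phi\lol\psi]\,.
\]

\subsubsection*{The Rules as Algebraic Laws.}
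The first lemma transcribes Table~\ref{tab:rules}.

\begin{lemma}\label{lem:lindenbaum}
$A_S$ is a well-defined monus semiring, and
\begin{enumerate}
\item $\phi_1,\dots,\phi_n\vdash\psi$ is provable iff
      $\sum_i[\phi_i]\geq[\psi]$;
\item $r\mapsto[r]$ is a semiring homomorphism $[0,\infty)\to A_S$;
\item $1$ is finite, and every finite element is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Sum and monus.}
By \rn{perm} and \rn{$\ot_1$}, antecedents may be permuted, and commas between
them exchanged for $\ot$. So $\ot$ is commutative and associative up to
equivalence, and $\phi,\psi\vdash\phi\ot\psi$ is provable; by \rn{cut}, $\ot$
is monotone. Rule \rn{$\ot_2$} gives~\eqref{R}, so $\lol$ also respects
equivalence.

\emph{Constants.}
By \rn{bot}, $\infty$ is greatest. We have $\phi\land\psi\vdash\phi$ by
\rn{weak}, and $\phi\land\psi\vdash\psi$ by~\eqref{R}. Hence \rn{0-1} yields
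$\vdash0$ and $\vdash|1|$. By \rn{weak} and \rn{cut}, $0$ is then least, and
can be added to or removed from the antecedents at will. Thus $0$ is the unit
of $+$, and item~1 follows. In particular, $\vdash\phi$ is provable iff
$[\phi]=0$. So $\vdash|\phi|$ is provable iff $[\phi]$ is finite, which shows
that $1$ is finite. Also, provability of $\vdash\phi\lollol\psi$ implies
$[\phi]=[\psi]$.

\emph{Product.}
By \rn{comp} and \rn{comm}, multiplication is monotone, well defined and
commutative. The remaining semiring laws are \rn{a1}, \rn{unit}, \rn{zero} and
\rn{d1}. Taking $\phi=1$ in \rn{d3} and \rn{a2} gives item~2.

\emph{Law~\eqref{D}.}
Let $b=[\phi]\leq c=[\theta]$. The formula $\theta\geq\phi$ has class
$(b\monus c)\infty=0$, so \rn{$\lol_1$}, with $\Gamma$ empty and
$\psi=\phi\lol\theta$, gives $b+(c\monus b)\leq c$. Now let $a,b$ be arbitrary
and take $c=a+(b\monus a)$, which is above both. Then
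$b+(a\monus b)\leq b+(c\monus b)\leq c$, and \eqref{D} follows by symmetry.

\emph{Tameness.}
Let $u=[\theta]$ be finite, so that $\vdash|\theta|$ is provable. Then
\rn{weak} and \rn{d2} give $u(a\monus b)=ua\monus ub$. Since $u\monus u=0$, we
have $[\theta\lor\theta]=u$. So \rn{$\lol_2$} applies with $\phi=\theta$, and
says that $c+u\geq u+a$ implies $c\geq a$. Taking $c=(u+a)\monus u$ gives
$(u+a)\monus u\geq a$. The reverse inequality holds by~\eqref{R}.
\qed\end{proof}

Many elements of $A_S$ are neither finite nor $\infty$. The next lemma supplies
enough finite ones. Its first item says that $|\phi|\lol\phi$ is always
provably finite.

\begin{lemma}\label{lem:two}
For every $a\in A_S$,
\begin{enumerate}
\item the element $a^\circ:=a\monus\lnot((\lnot a)\infty)$ is finite;
\item $a\cdot\lnot(a\infty)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Observe that $u$ is finite whenever $u\leq b$ and $u\leq(\lnot b)\infty$ for
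some $b$. Indeed, then $\lnot b\leq\lnot u$, so
\[
 \infty=u+\lnot u\leq(\lnot u)\infty+(\lnot u)\infty=(\lnot u)\infty\,.
\]
For item~1, put $k=(\lnot a)\infty$. Then $a^\circ\leq a$, and $a^\circ\leq k$
because $a\leq\infty=\lnot k+k$.

For item~2, put $b=a\infty$ and $u=b\cdot\lnot b$. Then
$u=a(\infty\cdot\lnot b)\leq b$ and $u\leq(\lnot b)\infty$, so $u$ is finite,
hence tame. As $b+b=b$, we have $u+u=u$. Cancelling gives $u=0$, and
$a\cdot\lnot b\leq u$.
\qed\end{proof}

\subsubsection*{Maximal Quotients.}
Call a monus semiring \emph{sharp} if $1\neq\infty$ and
\[
 \text{(i)}\ \ c\infty=\infty\text{ for every }c\neq0\,,\qquad
 \text{(ii)}\ \ \text{every }c\neq\infty\text{ is tame}\,.
\]

\begin{lemma}\label{lem:quotient}
For every $g\neq0$ in $A_S$ there is a homomorphism $\pi$ from $A_S$ onto a
sharp monus semiring with $\pi(g)\neq0$.
\end{lemma}
\begin{proof}
An \emph{ideal} is a non-empty downward closed set that is closed under sums
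and under multiplication by arbitrary elements. The ideal $\{a\mid ga=0\}$
omits $\infty$, since $g\leq g\infty$. By Zorn's lemma it extends to an ideal
$I$ that is maximal among those omitting $\infty$.

Write $a\preceq b$ if $a\leq b+m$ for some $m\in I$. This is a preorder
containing $\leq$, for which $+$ and $\cdot$ are monotone. It
satisfies~\eqref{R}, as one sees by replacing $c$ with $c+m$. The associated
equivalence is therefore a congruence, and the quotient $C$ is a monus
semiring. The projection $\pi\colon A_S\to C$ sends exactly the elements of $I$
to $0$. In particular, $0\neq\infty$ in $C$.

By Lemma~\ref{lem:two}(2), $\lnot(g\infty)\in I$. So $\pi(g)\infty=\infty$, and
$\pi(g)\neq0$. The equation $(\lnot1)\infty=\infty$ passes to $C$ and shows
that $1\neq\infty$ there.

(i) Let $a\notin I$. The set $\{b\mid b\preceq a\infty\}$ is an ideal
containing $I$ and $a$. By maximality it contains $\infty$, so
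$\pi(a)\infty=\infty$.

(ii) Let $c=\pi(a)\neq\infty$. Then $\lnot c\neq0$, so $(\lnot c)\infty=\infty$
by~(i), and $\pi(a^\circ)=c\monus\lnot\infty=c$. By Lemmas~\ref{lem:two}(1)
and~\ref{lem:lindenbaum}(3), $a^\circ$ is tame. Tameness is given by equations
and $\pi$ is onto, so $c$ is tame.
\qed\end{proof}

\begin{lemma}\label{lem:field}
Every sharp monus semiring $C$ embeds in $K_\infty$ for some ordered field $K$.
\end{lemma}
\begin{proof}
As $1\neq\infty$, we have $0\neq\infty$ and $0\neq1$. There are no zero
divisors, because $a,b\neq0$ gives $ab\infty=a\infty=\infty$.

The set $F=C\setminus\{\infty\}$ is downward closed. It is also a subsemiring.
Indeed, let $u,v\in F$. Then $\lnot u=(u+\infty)\monus u=\infty$, whereas
$(u+v)\monus u=v$; so $u+v\neq\infty$. If $u\neq0$, then
$\lnot(uv)=u\infty\monus uv=u\cdot\lnot v=\infty$; so $uv\neq\infty$.

Next we show that $F$ is totally ordered. Given $a,b\in F$, put $p=a\monus b$,
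$q=b\monus a$ and $w=p+q$; all three lie in $F$. By~\eqref{D}, $a+q=b+p$.
Multiplying by $w$ and cancelling $pq$ gives $wa+q^2=wb+p^2$. Hence
\[
 p^2+pq=wp=wa\monus wb\leq p^2\,,
\]
and so $pq=(p^2+pq)\monus p^2=0$. Thus $p=0$ or $q=0$.

Since addition in $F$ is cancellative, $F$ embeds in its ring of differences
$D$. There $a-b=p-q$ with $p=0$ or $q=0$, so $D=F\cup-F$. Also
$F\cap-F=\{0\}$, since $a+b=0$ implies $a\leq0$ in $C$. So $D$ is a totally
ordered integral domain with non-negative cone $F$, and
$a\monus b=p=\max\{a-b,0\}$. Let $K$ be its ordered field of fractions. The
operations of $C$ that involve $\infty$ agree with those of $K_\infty$, by~(i)
and because $\lnot u=\infty$ for $u\in F$.
\qed\end{proof}

\section{Completeness Results for $\pl$}\label{sec:completeness}

The following is~\cite[Theorem~4]{BMPP24}, for the rules of
Table~\ref{tab:rules}.

\begin{theorem}[Finite Completeness]\label{thm:finite}
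For every finite set $S$ of judgements and every judgement $\gamma$, if
$S\models\gamma$ then $\gamma$ is provable from $S$.
\end{theorem}

We derive it from a statement in which $S$ is arbitrary and the field may vary.

\begin{theorem}[Completeness over Ordered Fields]\label{thm:fields}
If $\gamma$ is not provable from $S$, then for some ordered field
$K\supseteq\reals$ there is a $K$-model that satisfies $S$ but not $\gamma$.
\end{theorem}
\begin{proof}
Let $\gamma$ be $\phi_1,\dots,\phi_n\vdash\psi$. By
Lemma~\ref{lem:lindenbaum}(1), $g=[\psi]\monus\sum_i[\phi_i]$ is non-zero in
$A_S$. Lemmas~\ref{lem:quotient} and~\ref{lem:field} give an ordered field $K$
and a homomorphism $\pi\colon A_S\to K_\infty$ with $\pi(g)\neq0$.

The semiring homomorphism $r\mapsto\pi[r]$ never takes the value $\infty$,
because each $r$ is a summand of a positive integer $m$, and
$\pi[m]=1+\dots+1\in K$. So it extends to an embedding of ordered fields
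$\reals\to K$, which we treat as an inclusion. Then $\M(\phi)=\pi[\phi]$ is a
$K$-model. It satisfies $S$ by Lemma~\ref{lem:lindenbaum}(1) and the
monotonicity of $\pi$. It fails $\gamma$ because $\pi(g)\neq0$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:finite}]
Suppose $\gamma$ is not provable from $S$, and take $K$ and $\M$ from
Theorem~\ref{thm:fields}. Whether a model satisfies
$\phi_1,\dots,\phi_n\vdash\psi$ depends only on whether it gives the value $0$
to $(0\ot\phi_1\ot\dots\ot\phi_n)\lol\psi$. Let $\Phi$ be the finite set
consisting of these formulas, for the judgements in $S\cup\{\gamma\}$, and all
their subformulas. Put
\[
 V=(\{0\}\cup\M(\Phi))\setminus\{\infty\}\,,\qquad
 E=\{a-b\mid a,b\in V\}\supseteq V\,.
\]
Take $h\colon\reals[E]\to\reals$ from Theorem~\ref{thm:AL}, and set
$h(\infty)=\infty$. Then $h$ fixes the reals and is strictly increasing on
$V\cup\{\infty\}$. Consequently, for $a,b\in V\cup\{\infty\}$,
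\[
 h(a+b)=h(a)+h(b)\,,\quad h(ab)=h(a)h(b)\,,\quad
 h(a\monus b)=h(a)\monus h(b)\,.
\]
Define an $\reals$-model by $\M'(x)=h(\M(x))$ for variables $x\in\Phi$, and
$\M'(x)=0$ for the others. By induction, $\M'(\phi)=h(\M(\phi))$ for all
$\phi\in\Phi$. So $\M$ and $\M'$ vanish on the same members of $\Phi$, and
$\M'$ satisfies $S$ but not $\gamma$.
\qed\end{proof}

Each instance of a sound rule with finitely many premises is a case of
Theorem~\ref{thm:finite}. This accounts for the five sound rules that we
omitted.

\begin{corollary}
The rules \rn{top}, \rn{wem}, \rn{tot}, \rn{nullify} and \rn{decomp}
of~\cite{BMPP24} are derivable from those of Table~\ref{tab:rules}.
\end{corollary}

\section{Conclusions}\label{sec:concl}

Finite completeness of $\pl$ follows from four elementary lemmas and one
application of the Artin--Lang theorem. Finiteness of the set of hypotheses is
used only in that last step. The case distinctions that a syntactic reduction
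must make one at a time (zero or positive, finite or infinite, which of two
values is larger) are all settled by the choice of one maximal ideal.

The proof is not constructive and gives no bound on the size of derivations.
The reduction of~\cite{BMPP24} thus keeps its separate role in the complexity
results of that paper.

\appendix
\section{Appendix}\label{app}

For the reader's convenience we prove the classical Theorem~\ref{thm:AL}.
Nothing here is new: this is the sign-table argument of Cohen and H\"ormander
(see~\cite[Section~1.4]{BCR}), in Muchnik's arrangement~\cite{MO02}. We use
that every ordered field lies in a real closed one, and that polynomials over
a real closed field satisfy the intermediate value and mean value
theorems~\cite[Sections~1.2--1.3]{BCR}.

The roots of finitely many non-zero univariate polynomials cut a real closed
field into \emph{cells}: the roots themselves and the open intervals they
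delimit. The \emph{sign table} lists, from left to right, the sign of each
polynomial on each cell.

\begin{proof}[of Theorem~\ref{thm:AL}]
We may assume that $K$ is real closed. We show by induction on $n$ that, for
any subalgebra $\reals[a_1,\dots,a_n]\subseteq K$ and any finite subset $E$ of
it, some $\reals$-algebra homomorphism to $\reals$ preserves the signs on $E$.
The case $n=0$ is trivial. Assume the claim for $D$, and let $E\subseteq D[a]$.

Choose a finite set $P$ of non-zero polynomials in $D[Y]$ such that every
non-zero element of $E$ is $f(a)$ for some $f\in P$. By Hilbert's basis theorem
we may also require $P$ to contain generators of the kernel of the evaluation
map $D[Y]\to D[a]$. Close $P$ under the following operations, discarding zero
results:
\begin{itemize}
\item from $f$, form the derivative $f'$;
\item from $f,g$ with $\deg f\geq\deg g\geq1$, form one remainder $r$ with
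$c^{2k}f=qg+r$ in $D[Y]$ and $\deg r<\deg g$, where $c$ is the leading
coefficient of $g$.
\end{itemize}
A result has smaller degree than each argument, so $P$ stays finite. By
induction, take $h\colon D\to\reals$ preserving the signs of all coefficients
of members of $P$. Write $f^h\in\reals[Y]$ for the image of $f$. On $P$ this
map preserves degrees, signs of leading coefficients, derivatives and the
remainder equations.

List $P$ as $f_1,\dots,f_m$ by non-decreasing degree. We claim that, for each
$j$, $f_1,\dots,f_j$ over $K$ and $f_1^h,\dots,f_j^h$ over $\reals$ have the
same sign table. Suppose this holds for $j-1$, and let $f=f_j$. The case of
constant $f$ is clear. Otherwise $f'$ is earlier in the list. At a root of an
earlier $g$, the sign of $f$ is that of its remainder, which is zero or earlier
in the list. The signs of $f$ near $\pm\infty$ are given by its degree and
leading coefficient. So we know the sign of $f$ at both ends of each interval
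of the old table. On such an interval $f'$ has constant non-zero sign, so $f$
is strictly monotone. If one end is positive and the other negative, $f$ has
exactly one root inside and changes sign there. If not, $f$ has throughout the
sign of a non-zero end. The same recipe applies to $f^h$, which proves the
claim.

Pick $t\in\reals$ in the cell corresponding to that of $a$. Then $f^h(t)$ and
$f(a)$ have the same sign for all $f\in P$. In particular, the homomorphism
$D[Y]\to\reals$, $f\mapsto f^h(t)$, vanishes on the generators of the kernel.
It therefore factors through $D[a]$, and the induced map preserves the signs
on $E$.
\qed\end{proof}

\end{document}
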